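\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\mc}{{\mathbb C}}
\newcommand{\Sp}{\mathbf{S}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dom}{\operatorname{dom}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{A short proof of the Demuth--Hansmann--Katriel bound on the
discrete spectrum of non-selfadjoint operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the eigenvalue inequality of Demuth, Hansmann and
Katriel for relatively Schatten perturbations of a nonnegative operator. The
theorem of Borichev, Golinskii and Kupin, on which the original proof rests,
is replaced by Green's formula for one explicit weight and the sub-mean value
inequality on one disk.
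\end{abstract}

\section{Introduction and Results}

Let $H_0$ be a selfadjoint operator in a complex separable Hilbert space, with
$\sigma(H_0)=[0,\infty)$. The subject of this note is the discrete spectrum of
$$H=H_0+M,\qquad \dom(H)=\dom(H_0)\subset\dom(M),$$
under two standing assumptions. The first is that, for some $p>0$,
\begin{equation}\label{rel}
M[\lambda-H_0]^{-1}\in\Sp,\qquad \lambda\in\mc\setminus[0,\infty),
\end{equation}
where $\Sp$ denotes the Schatten class. The second is that, for some
$\omega_0\geq0$, the numerical range of $H$ satisfies
\begin{equation}\label{num}
N(H)\subset\{\lambda\in\mc:\Re(\lambda)\geq-\omega_0\}.
\end{equation}
The essential spectrum of $H$ is then $[0,\infty)$. The rest of the spectrum,
denoted by $\sigma_d(H)$, consists of isolated eigenvalues of finite algebraic
multiplicity.

Demuth, Hansmann and Katriel \cite{DHK} showed that a bound on the Schatten
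norm in (\ref{rel}) controls the rate at which these eigenvalues approach
$[0,\infty)$. Our purpose is to derive their theorem from basic facts about
determinants and subharmonic functions alone. We state it in Subsection
\ref{statement} and compare our argument with the earlier ones in Subsection
\ref{earlier}.

\subsection{The eigenvalue inequality}\label{statement}

We write $\mc_+$ for the open upper half-plane and $t_+=\max(t,0)$. In all
sums, eigenvalues are repeated according to algebraic multiplicity and zeros
according to order. The proof of the next result occupies Section \ref{proof}.

\begin{theorem}[cf.\ {\cite[Theorem 1]{DHK}}]\label{main}
Assume (\ref{rel}) and (\ref{num}), and suppose that there are
$\alpha,\delta,\nu,K_0\geq0$ with
\begin{equation}\label{hyp}
\|M[\mu^2-H_0]^{-1}\|_{\Sp}^p\leq
K_0\frac{|\mu+i|^\delta}{\Im(\mu)^\alpha|\mu|^\nu},\qquad\mu\in\mc_+.
\end{equation}
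For $0<\tau<1$ put
$$\eta_1=\tfrac12(\alpha+1+\tau),\qquad
\eta_2=\tfrac12(\nu-1+\tau)_+,\qquad
\eta_3=\tfrac12(\alpha+\nu-\delta)-\tau,$$
and $\kappa=\eta_1+\eta_2-\eta_3-\tau$. Then
\begin{equation}\label{result}
\sum_{\lambda\in\sigma_d(H)}
\frac{\dist(\lambda,[0,\infty))^{2\eta_1}}
{|\lambda|^{\eta_1-\eta_2}(|\lambda|+1)^{\eta_1+\eta_2-\eta_3}}
\leq C(p,\alpha,\delta,\nu,\tau)\,(1+\omega_0)^{\kappa}K_0 .
\end{equation}
\end{theorem}

In \cite{DHK} the exponent of $1+\omega_0$ is
$\eta_1+\eta_2+\frac12(\alpha+\rho)$, with $\rho=\delta+2(p-\alpha)-\nu$. This
number equals $\kappa+p$, so (\ref{result}) contains the original inequality
for all values of the parameters. The gain of the factor $(1+\omega_0)^p$ is
incidental: it comes from using the resolvent of $H$ only at points well away
from $N(H)$.

\subsection{Comparison with earlier proofs}\label{earlier}

The proof in \cite{DHK} identifies the eigenvalues with the zeros of a
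determinant normalized at a point $-a^2$, and transfers this function to the
unit disk. There it applies the theorem of Borichev, Golinskii and Kupin
\cite{BGK}, with two singular boundary points. It then returns by distortion
estimates and integrates over $a$. The related bounds in \cite{DHK2} and
\cite[Theorem 3.1]{Frank} also go through \cite{BGK}. Most of the difficulty
lies in that theorem, whose proof combines harmonic measure, estimates for
Blaschke factors, auxiliary outer functions and two dyadic decompositions.
Favorov and Golinskii \cite{FG} obtain results of the same type by estimating
the Green functions of subdomains of the disk.

The work closest to ours is that of Amar \cite{Amar}, who recovers the theorem
of \cite{BGK} by inserting the desired weight directly into Green's formula.
We use this idea too. The obstacle is that the Laplacian of the weight changes
sign, while the logarithm of the modulus of the function is bounded only from
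above. Amar splits the logarithm into its positive and negative parts and the
Laplacian into three terms, and absorbs the unfavourable products by means of
further lemmas. We also use an idea of Khabibullin and his coauthors
\cite{KR,KK}, namely to test the zeros against a function which vanishes on
the boundary and is subharmonic off a compact set. The determinant, and the
idea of varying $a$, are taken from \cite{DHK}. None of the estimates on zeros
or eigenvalues proved in these papers is used below.

Our simplification comes from counting the eigenvalues in one disk
$|\lambda|\leq E$ at a time. In the variable $\sqrt\lambda$ this is a
half-disk, so growth at infinity plays no role and no distortion estimates are
needed. The half-disk carries an explicit weight whose Laplacian is
nonnegative in a strip along the real axis, as one sees by completing a
square. Since $a$ is at our disposal, the rest of the half-disk can be covered
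by a single disk centred at the normalization point. The sub-mean value
inequality on that disk then removes the negative part of the Laplacian in one
step.

\begin{rem}
Hansmann \cite{Hansmann} gives a short operator-theoretic proof of another
eigenvalue bound, valid for $p\geq1$. There the distance is raised to the
power $p$, whatever the value of $\alpha$, so it is a different estimate from
(\ref{result}).
\end{rem}

\section{Preliminaries}

The standard facts recalled here are all that the proof requires.

\subsection{Perturbation determinants}\label{det}

Let $A,B$ be bounded operators with $B-A\in\Sp$, $p>0$. The regularized
determinant
$$d(\zeta)={\det}_{\lceil p\rceil}\big(I-(B-A)[\zeta-A]^{-1}\big)$$
is holomorphic on $(\mc\cup\{\infty\})\setminus\sigma(A)$, and $d(\infty)=1$.
Its zeros are the eigenvalues of $B$ outside $\sigma(A)$, and the order of an
isolated zero is the algebraic multiplicity. With a constant $\Gamma_p$
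depending only on $p$,
\begin{equation}\label{detbound}
\log|d(\zeta)|\leq\Gamma_p\|(B-A)[\zeta-A]^{-1}\|_{\Sp}^p.
\end{equation}
See \cite[Section XI.9]{DS} and \cite[Chapter IV]{GK}, and for the
multiplicities also \cite[Lemma 3.2]{Frank}. We shall take for $A$ and $B$
resolvents of $H_0$ and $H$. By the spectral mapping theorem, if
$-b\notin\sigma(H)$, then $\lambda\mapsto(\lambda+b)^{-1}$ maps the discrete
spectrum of $H$ onto that of $[b+H]^{-1}$, preserving algebraic multiplicities
(see e.g.\ \cite[Section 2.1]{DHK2}).

\subsection{The sub-mean value inequality and Green's formula}

Integrals over plane sets are taken with respect to area, and $|D|$ is the
area of $D$. Let $g\not\equiv0$ be holomorphic in a domain $\Omega$. Then
$\log|g|$ is subharmonic, and $\Delta\log|g|$ is $2\pi$ times the counting
measure of the zeros of $g$ \cite[Theorem 3.7.8]{Ransford}. In particular, for
a closed disk $D\subset\Omega$ with centre $z_0$,
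\begin{equation}\label{mean}
|D|\log|g(z_0)|\leq\int_D\log|g|.
\end{equation}
Next, consider the half-disk
$$G=\{z\in\mc_+:|z|<1\},$$
and suppose that $\overline G\subset\Omega$ and that $g$ has no zeros on
$\partial G$. If $\varphi\in C^\infty(G)$, $\Delta\varphi\in L^1(G)$, and both
$\varphi$ and $\nabla\varphi$ tend to $0$ at $\partial G$, then
\begin{equation}\label{green}
2\pi\sum_{z\in G,\;g(z)=0}\varphi(z)=\int_G\log|g|\,\Delta\varphi .
\end{equation}
This is Green's formula on $\{|z|<1-t,\ \Im(z)>t\}$ in the limit
$t\downarrow0$. The boundary terms tend to zero because $\log|g|$ is smooth
near $\partial G$.

\section{Proof of the eigenvalue inequality}\label{proof}

All the function theory is contained in the following lemma, a local
counterpart of the estimates in \cite{BGK,Amar}. Theorem \ref{main} is deduced
from it in Subsection \ref{final}.

\begin{lemma}\label{zeros}
Let $\alpha,\nu,\gamma\geq0$, $\beta>\alpha+1$ and $\beta+\gamma>\alpha+\nu$.
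Put
$$k=\beta+\gamma+2,\qquad L=\frac{2k}{\beta-1}>2.$$
If $h$ is holomorphic in $\mc_+$, $h(iL)=1$, and for some $K\geq0$
\begin{equation}\label{growth}
\log|h(z)|\leq\frac{K}{\Im(z)^\alpha|z|^\nu},\qquad z\in\mc_+,\ |z|<2L,
\end{equation}
then
$$\sum_{h(z)=0,\;|z|\leq1/2}\Im(z)^\beta|z|^\gamma
\leq C(\alpha,\nu,\beta,\gamma)\,K.$$
\end{lemma}

\subsection{Proof of Lemma \ref{zeros}}

\subsubsection{The function $\varphi(z)$}

Write $y=\Im(z)$, $r=|z|$ and $w=1-r^2$, and define
$$\varphi=y^\beta r^\gamma w^2\quad\text{in }G,\qquad
\varphi=0\quad\text{in }\mc\setminus G.$$
Since $\beta>1$ and $y\leq r$, both $\varphi$ and
$\nabla\varphi=O(y^{\beta-1}w)$ tend to $0$ at $\partial G$. Applying
$$\Delta(y^\beta r^m)=\beta(\beta-1)y^{\beta-2}r^m+m(m+2\beta)y^\beta r^{m-2}$$
with $m=\gamma,\gamma+2,\gamma+4$, we find that in $G$
\begin{equation}\label{lap}
\Delta\varphi=y^{\beta-2}r^\gamma
\Big\{\beta(\beta-1)w^2+\gamma(\gamma+2\beta)\frac{y^2}{r^2}w^2
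+8y^2(1-kw)\Big\}.
\end{equation}
The expression in braces is bounded. Because $1-kw\geq-k^2w^2/4$, it is at
least $(\beta(\beta-1)-2k^2y^2)w^2$. Hence $\Delta\varphi\geq0$ wherever
$y\leq1/L$. All other points of $G$ lie in the closed disk
$$D=\{z:r^2+1\leq2Ly\}=\{z:|z-iL|^2\leq L^2-1\},$$
which is a compact subset of $\{z\in\mc_+:|z|<2L\}$. With
$c=\sup_{G\cap D}|\Delta\varphi|<\infty$ we therefore have
\begin{equation}\label{pos}
\psi:=\mathbf 1_G\,\Delta\varphi+c\,\mathbf 1_D\geq0 .
\end{equation}
The number $J=\int_{\mc_+}y^{-\alpha}r^{-\nu}\psi$ depends only on
$\alpha,\nu,\beta,\gamma$. It is finite by (\ref{lap}), since the conditions
on the exponents give
$$\int_G y^{\beta-\alpha-2}r^{\gamma-\nu}
=\int_0^\pi(\sin\theta)^{\beta-\alpha-2}\,d\theta
\int_0^1r^{\beta+\gamma-\alpha-\nu-1}\,dr<\infty.$$
As $y^{-\alpha}r^{-\nu}\geq1$ in $G$, this also shows that
$\Delta\varphi\in L^1(G)$.

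\subsubsection{The zeros of $h$}

For small $\eps>0$ the function $g(z)=h(z+i\eps)$ is holomorphic in
$\{y>-\eps\}$. It satisfies $\log|g|\leq Ky^{-\alpha}r^{-\nu}$ on $G\cup D$,
by (\ref{growth}) and because an upward shift increases both $y$ and $r$. For
all but countably many $\eps$ it has no zeros on $\partial G$. Adding $c$
times (\ref{mean}) to (\ref{green}) and using (\ref{pos}), we obtain
$$2\pi\sum_{h(z)=0}\varphi(z-i\eps)+c\,|D|\log|h(iL+i\eps)|
\leq\int_{\mc_+}\psi\log|g|\leq KJ.$$
Let $\eps\to0$. Since $h(iL)=1$ and $\varphi$ is continuous and nonnegative,
Fatou's lemma gives $2\pi\sum_{h(z)=0}\varphi(z)\leq KJ$. The lemma follows,
as $w^2\geq\frac12$ for $r\leq\frac12$. \qed

\subsection{Proof of Theorem \ref{main}}\label{final}

Take $\beta=2\eta_1$ and $\gamma=2\eta_2$. These exponents are admissible in
Lemma \ref{zeros}, since $\beta=\alpha+1+\tau$ and
$\beta+\gamma\geq\alpha+\nu+2\tau$. Note also that
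$$2\kappa=\beta+\gamma+\delta-\alpha-\nu>0.$$
Let $L$ be as in the lemma. Below, $C$ stands for constants depending only on
$p,\alpha,\delta,\nu,\tau$.

\subsubsection{The determinant}

Fix $E\geq1+\omega_0$, and put $s=2\sqrt E$ and $a=Ls$, so that $a\geq1$ and
$a^2\geq2\omega_0$. Let $A=[a^2+H_0]^{-1}$. The operator
$a^2+H=(I+MA)(a^2+H_0)$ is injective by (\ref{num}), and hence invertible, as
$MA$ is compact. By (\ref{num}) again, its inverse $B$ satisfies
$$\|B\|\leq(a^2-\omega_0)^{-1}\leq2a^{-2}.$$
Moreover $B-A=-BMA\in\Sp$. For $\lambda\notin[0,\infty)$ and
$\zeta=(\lambda+a^2)^{-1}$ we have $\zeta-A=\zeta(H_0-\lambda)A$, and so
\begin{equation}\label{res}
(B-A)[\zeta-A]^{-1}=(\lambda+a^2)\,BM[\lambda-H_0]^{-1},
\end{equation}
both sides being read as $0$ when $\lambda=-a^2$. With $d$ as in Subsection
\ref{det}, define
$$h(z)=d\big((s^2z^2+a^2)^{-1}\big),\qquad z\in\mc_+.$$
Then $h$ is holomorphic, $h(iL)=d(\infty)=1$, and $z\mapsto s^2z^2$ maps the
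zeros of $h$ bijectively onto $\sigma_d(H)$, preserving multiplicities.

If $|z|<2L$, then $\mu=sz$ satisfies $|\mu|<2a$, so that
$|\mu^2+a^2|\,\|B\|\leq10$ and $|\mu+i|\leq3Ls$. Thus (\ref{detbound}),
(\ref{res}) and (\ref{hyp}) give (\ref{growth}) with
$$K=10^p(3L)^\delta\,\Gamma_pK_0\,s^{\delta-\alpha-\nu}.$$

\subsubsection{Summing over the eigenvalues}

Write each $\lambda\in\sigma_d(H)$ as $\mu^2$ with $\mu\in\mc_+$. Then
$$\dist(\lambda,[0,\infty))\leq|\mu^2-\Re(\mu)^2|
=\Im(\mu)\,|\mu+\Re(\mu)|\leq2\,\Im(\mu)|\mu|.$$
Since $|\lambda|\leq E$ means $|\mu/s|\leq\frac12$, Lemma \ref{zeros} yields
\begin{equation}\label{local}
\sum_{|\lambda|\leq E}
\frac{\dist(\lambda,[0,\infty))^{2\eta_1}}{|\lambda|^{\eta_1-\eta_2}}
\leq2^\beta\sum_{|\lambda|\leq E}\Im(\mu)^\beta|\mu|^\gamma
\leq Cs^{\beta+\gamma}K\leq CK_0E^\kappa .
\end{equation}
This holds for every $E\geq1+\omega_0$. Now split the sum in (\ref{result})
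according to $2^n\leq|\lambda|+1<2^{n+1}$, $n\geq0$, and apply (\ref{local})
to the $n$-th part with $E=2^{n+1}(1+\omega_0)$. As
$\eta_1+\eta_2-\eta_3=\kappa+\tau>0$, the sum is at most
$$CK_0\sum_{n=0}^\infty2^{-n(\kappa+\tau)}\big(2^{n+1}(1+\omega_0)\big)^\kappa
=\frac{2^\kappa C}{1-2^{-\tau}}\,(1+\omega_0)^\kappa K_0 .$$
This proves (\ref{result}). \qed

\end{document}
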